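\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fe}{\mathfrak e}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title{On the one dimensional cubic NLS in a critical space:\\ large data and the endpoint $l^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the cubic Schr\"odinger equation on the line with initial datum $\sum_k\alpha_k\delta_k$. For $1<p<\infty$ we prove global well-posedness for every $\alpha\in l^p$, which removes both smallness conditions of Bravin and Vega. For the focusing equation, the one associated with the binormal flow, we also reach $p=\infty$: the solution map has a unique continuous extension to all bounded sequences, globally in time. For a constant sequence this extension is the known explicit solution multiplied by a non-trivial phase.
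\end{abstract}

\section{Introduction}

The binormal flow $\chi_t=\chi_x\wedge\chi_{xx}$ is the classical model for a thin vortex filament. Hasimoto's transformation \cite{Has} turns it into the focusing cubic Schr\"odinger equation, and turns a corner of the curve into a Dirac mass. A polygonal line with equal sides leads in this way, see \cite{BaV}, to the problem
\begin{equation}\label{NLS}
i\partial_tu+\partial_x^2u+\frac\sigma2\Big(|u|^2-\frac{M}{2\pi t}\Big)u=0,\qquad u(0)=\sum_{k\in\Z}\alpha_k\delta_k,\qquad M=\sum_k|\alpha_k|^2,
\end{equation}
with $\sigma=1$. We also allow the defocusing sign $\sigma=-1$. As in \cite{Kita,BaV} one looks for $u=\sum_kA_k(t)e^{it\Delta}\delta_k$, and obtains
\begin{equation}\label{A}
i\partial_tA_k=-\frac{\sigma}{8\pi t}\Big(\sum_{NR_k}e^{-i\frac m{4t}}A_{j_1}\bar A_{j_2}A_{j_3}-|A_k|^2A_k\Big).
\end{equation}
Here $m=k^2-j_1^2+j_2^2-j_3^2$, and $NR_k$ is the set of triples with $j_1-j_2+j_3=k$ and $m\ne0$. The constant $M$ has disappeared, so $\alpha$ need not be square summable. The last term produces a logarithmic phase, and the initial condition is understood as
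\begin{equation}\label{iv}
\lim_{t\to0^+}e^{i\sigma\frac{|\alpha_k|^2}{8\pi}\log t}A_k(t)=\alpha_k .
\end{equation}

Bravin and Vega \cite{BrV} solved \eqref{A}--\eqref{iv} for $\alpha\in l^p$, $1<p<\infty$, in three situations: on a given interval $(0,T]$ if $\|\alpha\|_{l^p}$ is small in terms of $T$; for a short time if $\|\alpha\|_{l^\infty}$ is small; and globally if $p=2$ and $\|\alpha\|_{l^\infty}$ is small.\footnote{In \cite{BrV} the equation is \eqref{NLS} with $\sigma=1$, while the system for the coefficients is printed with the signs of $\sigma=-1$. Theorem \ref{T1} covers both.} They left open the removal of the smallness in $l^\infty$ and the case $p=\infty$. For constant $\alpha_k$, which corresponds to a regular polygon \cite{dHV}, they found with Banica an explicit solution and raised the question of its uniqueness.

Our results can be summarised as follows.
\begin{itemize}
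\item For $1<p<\infty$ and $\sigma=\pm1$, global well-posedness for all $\alpha\in l^p$. Moreover $\alpha\mapsto A(t)$ is a homeomorphism of $l^p$ for each $t>0$ (Theorem \ref{T1}).
\item For $p=\infty$ and $\sigma=1$, the solution map extends uniquely and continuously to all of $l^\infty$, with each $A_k$ in $L^r_{loc}(0,\infty)$ for every $r<\infty$. No smallness, decay or periodicity is assumed, and no further phase has to be removed (Theorem \ref{T2}).
\item For constant $\alpha_k\neq0$, the solutions coming from finitely many deltas converge to the explicit solution of \cite{BrV} times a function of $t$ of modulus one, which is not identically $1$ (Proposition \ref{P}).
\end{itemize}

At $p=\infty$, existence and uniqueness are meant in the sense of continuous extension, as in \cite{KT,HKV}. The solution is defined for almost every time, and we do not claim that the series in \eqref{A} can be summed on it. The case $p=\infty$, $\sigma=-1$ is not treated, because our argument uses that the Lax pair is unitary.

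\subsection{Relation with earlier results}

Local solutions for data of any size in $l^1$ were constructed by Banica and Vega \cite{BaV}. Banica, Luc\`a, Tzvetkov and Vega \cite{BLTV} start from a positive time, with $\jb k^sA_k\in l^2$ for some $s>0$, and prove that the limit \eqref{iv} exists. Theorem \ref{T1} gives this limit in every $l^p$. Recent accounts of the subject are \cite{BaV2,DMV}. We know of no earlier result for arbitrary data in $l^p$ with $2<p\le\infty$.

After the pseudo-conformal transformation, $l^p$ becomes the Fourier--Lebesgue space $\mathcal FL^p$ of the circle. For the autonomous equation and $p<\infty$, the local theory in this space is due to Gr\"unrock and Herr \cite{GH}, and Lemma \ref{L1} is a version of their estimate. The global theory is due to Oh and Wang \cite{OW}, who sum the conserved quantities of Killip, Vi\c san and Zhang \cite{KVZ} over Galilean boosts. For our equation these quantities are not conserved, but Lemma \ref{L3} shows that the argument survives. Both methods stop before $p=\infty$. At the same regularity, Deya \cite{De} has recently treated the autonomous defocusing equation with white noise data. A constant frequency shift, comparable to the one in Proposition \ref{P}, appears there too.

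Theorem \ref{T2} uses several classical ideas from inverse scattering: the Lax pair \cite{ZS}, the matching of its solutions through parabolic cylinder functions \cite{ZM,DZ}, Schur's recursion for non-linear Fourier series \cite{TT}, a $g$-function \cite{DVZ}, and a maximum principle for holomorphic frames in the spirit of \cite{Don}. From them we build a matrix function whose bounds involve only $\|\alpha\|_{l^\infty}$. Up to a unitary factor, it depends very little on distant amplitudes. That factor is then controlled by oscillation in time together with the conservation of momentum.

\section{Well-posedness results for initial datum in $l^p$ with $p\le+\infty$}

We use the variables of \cite{BrV}. Put $A_k(t)=e^{-i\sigma\frac{|\alpha_k|^2}{8\pi}\log t}B_k(\frac1{4t})$ and $\Lambda=|\alpha_k|^2-|\alpha_{j_1}|^2+|\alpha_{j_2}|^2-|\alpha_{j_3}|^2$. Then \eqref{A}--\eqref{iv} reads
\begin{equation}\label{B}
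i\partial_tB_k=\frac\sigma{8\pi t}\Big(\sum_{NR_k}e^{-imt}e^{-i\sigma\frac\Lambda{8\pi}\log4t}B_{j_1}\bar B_{j_2}B_{j_3}-(|B_k|^2-|\alpha_k|^2)B_k\Big),\qquad\lim_{t\to\infty}B_k(t)=\alpha_k.
\end{equation}

Let $1<p<\infty$ and $1-1/p<s<1$. For an interval $I$ of length at most $2\pi$, let $\mathcal H^s_p(I)$ be the space of restrictions to $I$ of the functions $f=\sum_{\tau\in\Z/2}\hat f(\tau)e^{i\tau t}$, normed by the infimum of $\|\jb\tau^s\hat f\|_{l^p}$. It is an algebra, and $C^2(I)\subset\mathcal H_p^s(I)\subset C(I)$. We write $\cX(I)=l^p(\Z;\mathcal H^s_p(I))$. The space $X^s_p(T)$ of \cite{BrV} consists of the restrictions to $(T,\infty)$ of the sequences $R$ with
\[
\sup_{n\ge0}\,(n+1)\|R\|_{\cX([\pi n,\pi(n+2)])}<\infty .
\]
A \emph{solution} of \eqref{B} on a half-line is a sequence that belongs locally to $\cX$, satisfies the equations integrated between any two times, and has $B_k(t)\to\alpha_k$ for each $k$. No rate or uniformity at infinity is required.

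\begin{Theorem}\label{T1}
Let $\sigma=\pm1$, $1<p<\infty$, $1-1/p<s<1$ and $\alpha\in l^p$.
\begin{itemize}
\item (Global well-posedness) Problem \eqref{B} has a solution $B$ on $(0,\infty)$, and it is the only solution on any half-line. It satisfies $B-\alpha\in X^s_p(T)$ for all $T>0$, and
\[
\|B(t)\|_{l^p}\le C_p\big(1+t^{-1}\|\alpha\|_{l^p}^2\big)^{d_p}\|\alpha\|_{l^p},\qquad d_p=\max\Big\{\frac{p-2}4,\frac{2-p}{2p}\Big\}.
\]
\item (Completeness) For each $t>0$ the map $\alpha\mapsto A(t)$ is a bijection of $l^p$. This map and its inverse are Lipschitz on bounded sets, locally uniformly in $t$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T2}
Let $\sigma=1$. The solution map $\alpha\mapsto B[\alpha]$ of Theorem \ref{T1} has a unique extension to $l^\infty$ with the following property.
\begin{itemize}
\item (Continuity) If $\alpha^n$ is bounded in $l^\infty$ and $\alpha^n_j\to\alpha_j$ for each $j$, then $B_k[\alpha^n]\to B_k[\alpha]$ in $L^r_{loc}(0,\infty)$ for all $k\in\Z$ and $r<\infty$.
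\end{itemize}
Moreover, let $1\le r<\infty$, $\eps>0$, $T\ge T_0>0$ and $\|\alpha\|_{l^\infty},\|\tilde\alpha\|_{l^\infty}\le\rho$. There are $\theta=\theta(r)>0$ and $C=C(r,\eps,\rho,T_0)$ such that the following hold.
\begin{itemize}
\item (Locality) If $N\ge1$ and $\alpha_j=\tilde\alpha_j$ for $|j-k|\le N$, then
\begin{equation}\label{loc}
\|B_k[\alpha]-B_k[\tilde\alpha]\|_{L^r(T,T+1)}\le C\sqrt{1+T}\,N^{-\theta}.
\end{equation}
\item (Initial condition) $\sup_k\|B_k[\alpha]-\alpha_k\|_{L^r(T,T+1)}\le CT^{-1+\eps}$.
\end{itemize}
\end{Theorem}

The proofs are in Sections \ref{S1} and \ref{S2}.

\subsection{The constant $l^\infty$ initial datum}

Let $\sigma=1$ and $\alpha_k=\alpha\ne0$ for all $k$. With $r_m=\#\{(j,l)\in\Z^2:2jl=m\}$, the explicit solution of \cite[Proposition 1]{BrV} is, for this sign,
\[
B^*(t)=\alpha\exp\Big(\frac{i|\alpha|^2}{8\pi}\sum_{m\ne0}r_m\int_t^\infty\frac{e^{-im\tau}}\tau\,d\tau\Big).
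\]
The series is real. By the divisor bound and the Hausdorff--Young inequality it converges in $L^r(T,T+1)$, $r<\infty$, with norm $O(1/T)$ for large $T$.

\begin{Proposition}\label{P}
For this datum $B_k[\alpha]=e^{i\varphi}B^*$, where $\varphi(t)$ is real and independent of $k$. For every $\eps>0$,
\[
\Big\|e^{i\varphi}-1-\frac{i|\alpha|^4}{128\,t}\Big\|_{L^2(T,T+1)}=O(T^{-2+\eps})\qquad\text{as }T\to\infty.
\]
\end{Proposition}

Thus all bounded approximations of the regular polygon select the same solution. It differs from $B^*$, although only by a change of gauge. The proof is in Section \ref{S3}.

\section{Proof of Theorem \ref{T1}}\label{S1}

Set $\nu_k=|\alpha_k|^2/(16\pi)$ and
\[
c_k(t)=\frac{(4t)^{-2i\sigma\nu_k}}{\sqrt{16\pi}}\,\overline{B_k(t)}=\frac{\overline{A_k(1/4t)}}{\sqrt{16\pi}},\qquad a_k=\frac{4^{-2i\sigma\nu_k}}{\sqrt{16\pi}}\,\bar\alpha_k .
\]
Then $\nu_k=|a_k|^2$. With products of sequences taken coordinatewise, \eqref{B} becomes
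\begin{equation}\label{c}
\partial_tc=\frac{2i\sigma}t\big(\cN(c)-|c|^2c\big),\qquad t^{2i\sigma\nu_k}c_k(t)\to a_k,
\end{equation}
where $\cN(c)=\cN(c,c,c)$ and $\cN_k(f,g,h)=\sum_{j,l\ne0}e^{2ijlt}f_{k+j}\bar g_{k+j+l}h_{k+l}$. We call a solution \emph{smooth} if it decays rapidly in $k$, and write $[f]_0$ for the mean of a $2\pi$-periodic function of $x$. For a smooth solution,
\begin{equation}\label{q}
q=\sum_kq_ke^{ikx},\quad q_k=\frac{c_ke^{-ik^2t}}{\sqrt t},\qquad\text{solves}\qquad iq_t+q_{xx}+2\sigma\big(|q|^2-2[|q|^2]_0\big)q=-\frac i{2t}\,q .
\end{equation}
The mass $\sum|c_k|^2$ and the momentum $\sum k|c_k|^2$ are constant in time. We need three lemmas.

\begin{Lemma}\label{L1}
Let $\eps=(1-s)/4$, $|I|\le2\pi$ and $t_0\in I$. Then
\[
\Big\|\int_{t_0}^t\cN(f,g,h)\Big\|_{\cX(I)}+\Big\|\int_{t_0}^tf\bar gh\Big\|_{\cX(I)}\le C|I|^\eps\|f\|_{\cX(I)}\|g\|_{\cX(I)}\|h\|_{\cX(I)} .
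\]
A weight $\jb k^n$ may be inserted on the left, if the right side is replaced by the sum of the three products in which one factor carries the weight.
\end{Lemma}

\begin{Lemma}\label{L2}
There are an absolute constant $C_0$ and $C=C(p,s)$ with the following property. Let $\rho\ge1$ and $t_n=2\pi n\ge C\rho^{C_0}$. Every solution of the equation in \eqref{c} with $\|c(t_n)\|_{l^p}\le2\rho$ extends to $[t_n,\infty)$, and there is $a\in l^p$ such that
\[
\|t^{2i\sigma|a|^2}c-a\|_{\cX([T,T+2\pi])}\le C\rho^{C_0}/T\qquad(T\ge t_n).
\]
The map $c(t_n)\mapsto a$ is bi-Lipschitz, and its image contains the ball of radius $\rho$. The same holds with a polynomial weight in $k$.
\end{Lemma}

\begin{Lemma}\label{L3}
A smooth solution of the equation in \eqref{c} satisfies, for $t,t_0\ge T>0$,
\[
\|c(t)\|_{l^p}\le C_p\big(1+T^{-1}\|c(t_0)\|_{l^p}^2\big)^{d_p}\|c(t_0)\|_{l^p}.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
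By Lemma \ref{L1} and the contraction principle, the Cauchy problem at a time $t_0\ge T$ has a local solution, unique in $\cX$. Its time of existence depends only on $T$ and $\|c(t_0)\|_{l^p}$, and it is a Lipschitz function of the datum. The weighted estimate shows that smoothness persists. By Lemma \ref{L3}, smooth solutions exist on $(0,\infty)$. By density and Lipschitz dependence so do all solutions. They obey the bound of Lemma \ref{L3}, and the flow between two positive times is a bijection of $l^p$ which is Lipschitz on bounded sets.

In particular every solution is bounded in $l^p$ as $t\to\infty$, so Lemma \ref{L2} applies to it when $\rho$ and $n$ are large. The coordinatewise limit in \eqref{c} determines $|a_k|$, and then $a_k$, so it is the limit given by that lemma. Existence, uniqueness, the bound in $X^s_p(T)$ and completeness now follow from Lemma \ref{L2}. Letting $t_0\to\infty$ in Lemma \ref{L3} gives the bound in $l^p$.
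\end{proof}

If $a$ is finitely supported, the weighted version of Lemma \ref{L2} and the equation also give
\begin{equation}\label{smooth}
\sum_k\jb k^n\big(|c_k-t^{-2i\sigma\nu_k}a_k|+|\partial_tc_k|\big)\le C(a,n,T)/t\qquad(t\ge T).
\end{equation}

\subsection{Proof of Lemmas \ref{L1}, \ref{L2} and \ref{L3}}

\subsubsection{Proof of Lemma \ref{L1}}
Take periodic extensions of $f,g,h$. Let $F=\cN(f,g,h)$ and $G_{kjl}=f_{k+j}\bar g_{k+j+l}h_{k+l}$. By H\"older's inequality,
\[
|\hat F_k(\tau)|\le\Big(\sum_{j,l\ne0}\jb{\tau-2jl}^{-sp'}\Big)^{1/p'}\Big(\sum_{j,l}\jb{\tau-2jl}^{sp}|\hat G_{kjl}(\tau-2jl)|^p\Big)^{1/p}.
\]
Since $sp'>1$, the divisor bound shows that the first factor is $O(\jb\tau^\eps)$. Summing in $\tau$ and $k$ and using the algebra property, we bound $\|\jb\tau^{-\eps}\hat F_k(\tau)\|_{l^p_{k,\tau}}$ by the product of the three norms. This bound is immediate for $F=f\bar gh$. Now put $1/\tilde p=1/p-2\eps>0$. Termwise integration, H\"older's inequality and Young's inequality give
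\[
\Big\|\int_{t_0}^tF_k\Big\|_{\mathcal H^s_p(I)}\lesssim\|\jb\tau^{-4\eps}\widehat{1_IF_k}\|_{l^p}\lesssim\|\jb\tau^{-\eps}\widehat{1_IF_k}\|_{l^{\tilde p}}\lesssim\|\jb\tau^\eps\widehat{1_I}\|_{l^{1/(1-2\eps)}}\|\jb\tau^{-\eps}\hat F_k\|_{l^p}.
\]
As $|\widehat{1_I}|\lesssim\min(|I|,|\tau|^{-1})$, the factor containing it is $O(|I|^\eps)$. Only absolute values of Fourier coefficients were used. Hence the integrated series converges unconditionally, and the weighted statement follows from $\jb k\lesssim\jb{k+j}+\jb{k+j+l}+\jb{k+l}$.\qed

\subsubsection{Proof of Lemma \ref{L2}}
Let $\Omega_t(z)=t^{-2i\sigma|z|^2}z$. These maps preserve the modulus of each coordinate, and $\Omega_t\Omega_{t'}=\Omega_{tt'}$. In this proof $O(\cdot)$ bounds both a function of $z$ and its Lipschitz constant on the ball $\|z\|_{l^p}\le3\rho$.

If $n\ge C\rho^3$, Lemma \ref{L1} shows that the solution with $c(t_n)=z$ exists on $I_n=[t_n,t_{n+1}]$, with $c-z=O(\rho^3/n)$ in $\cX(I_n)$. In the integral of \eqref{c} over $I_n$, replace $c$ by $z$ and $1/t$ by $1/t_n$. The error is $O(\rho^5/n^2)$, and $\int_{I_n}\cN(z)\,dt=0$. Therefore
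\begin{equation}\label{step}
c(t_{n+1})=\Omega_{1+1/n}(z)+O(\rho^5/n^2).
\end{equation}
The first two derivatives of $\Omega_{t_n}^{\pm1}$ on the ball of radius $4\rho$ are bounded by $C\rho^3\log^2n$. So $z_n=\Omega_{t_n}^{-1}(c(t_n))$ satisfies $z_{n+1}=z_n+O(\rho^{11}n^{-2}\log^4n)$.

If $t_n\ge C\rho^{C_0}$, the sum of these errors from $n$ on is less than $1/4$. An orbit starting in the ball of radius $2\rho$ then stays in the ball of radius $3\rho$ and converges to some $a$. The map $z_n\mapsto a-z_n$ vanishes at $0$ and has Lipschitz constant at most $e^{1/4}-1<1/2$. This proves the assertions about $c(t_n)\mapsto a$.

By \eqref{step}, $\||c(t_n)|-|a|\|_{l^p}\le C\rho^5/n$. Using \eqref{step} again, the increments of $t_n^{2i\sigma|a|^2}c(t_n)$ are at most $C\rho^7/n^2$, and its limit is $a$. Lemma \ref{L1} extends the resulting bound to intervals. The proof with weights is identical.\qed

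\subsubsection{Proof of Lemma \ref{L3}}
For an integer $\kappa\ge1$ let
\[
\cA(f)=\sum_{\ell\ge1}\cA_\ell(f),\qquad\cA_\ell(f)=\frac{\sigma^{\ell-1}}\ell\Re\operatorname{tr}\Big\{\big[(\kappa-\partial)^{-\frac12}f(\kappa+\partial)^{-1}\bar f(\kappa-\partial)^{-\frac12}\big]^\ell\Big\},
\]
and let $h(f)$ be the squared Hilbert--Schmidt norm of $(\kappa-\partial)^{-\frac12}f(\kappa+\partial)^{-\frac12}$. Then $|\cA_\ell|\le h^\ell/\ell$. By \cite[Proposition 4.3]{KVZ}, $\cA$ is constant along smooth periodic solutions of $if_t+f_{xx}+2\sigma|f|^2f=0$, as long as $h(f)$ is below an absolute constant. In the Fourier basis,
\[
\cA_1(f)=2\pi\coth(\pi\kappa)\sum_k\frac{2\kappa|f_k|^2}{4\kappa^2+k^2},\qquad h(f)\lesssim\frac1\kappa\sum_kw(k/\kappa)|f_k|^2,\qquad w(y)=\frac{\log(2+|y|)}{\jb y}.
\]
Put $\cA^n(q)=\cA(e^{-in\kappa x}q)$ for $n\in\Z$. By Galilean and phase invariance, only the right side of \eqref{q} contributes to the derivative of $\cA^n(q)$. Since $\cA_\ell$ is homogeneous of degree $2\ell$, the quadratic term cancels in
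\begin{equation}\label{damp}
\frac d{dt}\big(t\cA^n(q)\big)=-\sum_{\ell\ge2}(\ell-1)\cA^n_\ell(q).
\end{equation}

Let $\beta_n(t)=\kappa^{-1}\sum_{n\kappa\le k<(n+1)\kappa}|c_k(t)|^2$, let $\beta_n^*(t)$ be its maximum between $t_0$ and $t$, and let $F(t)=\|\beta^*(t)\|_{l^{p/2}}$. The function $F$ is continuous, and
\[
\beta_n\lesssim t\cA_1^n(q)\lesssim(\jb\cdot^{-2}*\beta)_n,\qquad h(e^{-in\kappa x}q)\lesssim t^{-1}(w*\beta)_n .
\]
Because $1<p<\infty$, convolution with $\jb\cdot^{-2}$ is bounded on $l^{p/2}$, and convolution with $w$ maps $l^{p/2}$ to $l^p$. So, while $F/T$ is small, integrating \eqref{damp} gives
\[
\beta_n^*(t)\lesssim(\jb\cdot^{-2}*\beta(t_0))_n+T^{-1}(w*\beta^*(t))_n^2,\qquad\text{and hence}\qquad F(t)\lesssim F(t_0)+T^{-1}F(t)^2 .
\]
By H\"older's inequality, $F(t_0)\le\kappa^{-2/\max(p,2)}\|c(t_0)\|_{l^p}^2$ and $\|c(t)\|_{l^p}^2\le\kappa^{2/\min(p,2)}F(t)$. Take $\kappa$ of size $C(1+T^{-1}\|c(t_0)\|^2_{l^p})^{\max(p,2)/2}$ with $C$ large. Then $F(t_0)/T$ is small, and continuity gives $F(t)\lesssim F(t_0)$. Thus $\|c(t)\|_{l^p}\lesssim\kappa^{|1/2-1/p|}\|c(t_0)\|_{l^p}$, as claimed.\qed

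\section{Proof of Theorem \ref{T2}}\label{S2}

From now on $\sigma=1$ and $t\ge T_0$. Unless otherwise stated, the data are finitely supported and $\|a\|_{l^\infty}\le\rho$. \emph{Constants in $C$ and $O(\cdot)$ depend on $\rho$, $T_0$ and $r$, but not on $t$ or on the support of $a$.} We write $C_a$ and $O_a$ when dependence on $a$ is allowed. For matrices $|\cdot|$ is the operator norm. With $q$ as in \eqref{q}, let
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\]
In the next three lemmas $z$ is complex and $\eta=\Im z\ge\eta_0$. The constant $\eta_0=\eta_0(\rho,T_0)$ is large, and we enlarge it without comment when Cauchy's estimates are used.

\begin{Lemma}\label{L4}
To each $a$ one can associate a matrix $Y(t,x,z)$, $2\pi$-periodic in $x$ and holomorphic in $z$, with $\det Y=1$, $|Y|\le C$ and
\begin{equation}\label{Yx}
\partial_xY=\big(\tfrac i2\zeta\sigma_3+Q\big)Y-Y\big(\tfrac i2z\sigma_3+\mathcal B\big).
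\end{equation}
The scalar $\zeta(t,z)$ and the matrix $\mathcal B(t,x,z)$ are holomorphic in $z$, and
\[
\Im\zeta=\eta+O(1),\qquad\partial_z\zeta=1+O(1/\eta),\qquad\mathcal B=O(1/\eta).
\]
For fixed $a$ and $t$, we have $\zeta-z\to0$ and $Y\to\Id$ as $\eta\to\infty$, uniformly in $x$. If $a=0$ then $Y=\Id$.
\end{Lemma}

\begin{Lemma}\label{L5}
Let $\xi\in\mathbb R$, $N\ge1$ and $a_j=\tilde a_j$ for $|j-\xi|\le N$. Let $|\tilde t-t|\le1/N$, $\tilde x=x+2\xi(\tilde t-t)$ and $D=e^{\frac i2\xi^2(\tilde t-t)\sigma_3}$. Then there is a unitary matrix $E_0$, independent of $z$, such that
\[
|\tilde Y(\tilde t,\tilde x,z)D-E_0Y(t,x,z)|\le C|z-\xi|\,N^{-1/4}.
\]
\end{Lemma}

\begin{Lemma}\label{L6}
The matrix $K=Y^{-1}\partial_zY$ satisfies $\displaystyle\int_T^{T+1}\sup_x|\eta K(t,x,z)|^6\,dt\le C\eta^{-2/15}$ for $T\ge T_0$.
\end{Lemma}

We first record some consequences of Lemma \ref{L4}. Cauchy's estimate gives $|K|\le C/\eta$. Let $W_j$ be the logarithm of the length of the $j$-th column of $Y$, and $Y_*=|Y_{12}|+|Y_{21}|$. The functions $W_j$ are bounded, and subharmonic in $z$. Since $\det Y=1$, the number $e^{2W_1+2W_2}-1$ is the squared modulus of the inner product of the two columns. Thus
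\begin{equation}\label{W12}
0\le W_1+W_2\le CY_*^2 .
\end{equation}
As $Q$ is skew-Hermitian, \eqref{Yx} gives
\begin{equation}\label{Wx}
\partial_xW_1=\eta|Y_{21}|^2e^{-2W_1}+O(1),\qquad\partial_xW_2=-\eta|Y_{12}|^2e^{-2W_2}+O(1).
\end{equation}
Integrating over a period, we obtain
\begin{equation}\label{mass}
[Y_*^2]_0\le C/\eta,\qquad[\,|\partial_xW_j|\,]_0\le C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $r\ge6$. Put $\delta=2/(15r)$ and $\|f\|_*=\|\sup_x|f|\|_{L^r(T,T+1)}$. We work on the line $z=i\eta$ and set
\[
\kappa(\eta)=\eta\sup_x|K|,\qquad\phi(\eta)=2\int_\eta^\infty\Re K_{11}(i\eta')\,d\eta' .
\]
By Lemma \ref{L6} and $\kappa\le C$,
\begin{equation}\label{dec}
\|\kappa(\eta)\|_*+\|\phi(\eta)\|_*+\|Y(i\eta)-\Id\|_*\le C\eta^{-\delta}.
\end{equation}

\emph{Recovering $q$ from $Y$.} Let $\Sigma=Y^{-1}\sigma_3Y$. Then $\Sigma_{11}=1+2Y_{12}Y_{21}$, $\Sigma_{12}=2Y_{12}Y_{22}$ and $\partial_z\Sigma=[\Sigma,K]$. Differentiating \eqref{Yx} in $z$ gives
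\begin{equation}\label{Kx}
\partial_xK=\tfrac i2\big(\partial_z\zeta\,\Sigma-\sigma_3\big)+\tfrac i2z[\sigma_3,K]+O(\eta^{-2}).
\end{equation}
In particular $|\partial_xK_{12}|\le C$, and $[\,|\partial_xK_{11}|\,]_0\le C/\eta$ by \eqref{mass}.

Define $b=\frac12\eta e^{2W_1}\Sigma_{12}$. For fixed $a$ and $t$, the $(1,2)$ entry of \eqref{Yx} reads $\partial_xY_{12}+\eta Y_{12}=q+o(1)$. So $b\to q$ uniformly in $x$ as $\eta\to\infty$. We also have
\[
\partial_\eta\Sigma_{12}=2i(\Sigma_{11}K_{12}-K_{11}\Sigma_{12}),\qquad\partial_\eta W_1=-\Im K_{11}+O(|K|Y_*).
\]
Combining these with the $(1,2)$ entry of \eqref{Kx}, we find
\[
\partial_\eta\big(e^{-i\phi}b\big)=-ie^{-i\phi}e^{2W_1}\partial_xK_{12}+O\big(\kappa Y_*^2+\eta^{-1}Y_*+\eta^{-2}\big).
\]
By \eqref{mass}, the mean of the error is $O(\kappa/\eta+\eta^{-3/2})$. In the main term replace $\phi(\eta)$ by $\phi(\eta)-\phi(\eta^{2/\delta})$. By \eqref{dec} this costs $O(\eta^{-2})$ in $\|\cdot\|_*$. The new phase has total variation $O(\log\eta)$ over a period, and $W_1$ has total variation $O(1)$. After an integration by parts, the mean of the main term is therefore $O(\kappa\eta^{-1}\log\eta)$. Integrating from $\eta$ to $\infty$,
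\begin{equation}\label{rec}
\big\|[q]_0-[e^{-i\phi(\eta)}b(\eta)]_0\big\|_{L^r(T,T+1)}\le C\eta^{-\delta/2}.
\end{equation}

\emph{Locality.} System \eqref{c} is invariant under shifts of the index, so we take $k=0$. Apply Lemma \ref{L5} with $\xi=0$ and $\tilde t=t$. At the point $z=i\eta_1$, $\eta_1=\eta_0N^{1/8}$, it gives
\[
|E_0-\Id|\le C\big(N^{-1/8}+|Y(i\eta_1)-\Id|+|\tilde Y(i\eta_1)-\Id|\big).
\]
Since $K$ is unchanged when $Y$ is replaced by $E_0Y$, the lemma and Cauchy's estimate also give $|\tilde K-K|\le CN^{-1/4}$ on the imaginary axis. With \eqref{dec}, we conclude that
\[
\|\tilde Y(i\eta)-Y(i\eta)\|_*+\|\tilde\phi(\eta)-\phi(\eta)\|_*\le CN^{-\delta/8}\qquad(\eta\le\eta_1).
\]
Hence \eqref{rec} yields $\|[\tilde q]_0-[q]_0\|_{L^r}\le C(\eta^{-\delta/2}+\eta N^{-\delta/8})$. Take $\eta=\eta_0N^{\delta/16}$ and recall that $c_0=\sqrt t\,[q]_0$. This proves \eqref{loc} for finitely supported data, with $\theta=\delta^2/32$.

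\emph{The extension.} For $\alpha\in l^\infty$, \eqref{loc} shows that $B_k[\alpha1_{[-N,N]}]$ is a Cauchy sequence in $L^r_{loc}$. Its limit defines $B_k[\alpha]$, and continuity leaves no other choice. If $\alpha\in l^p$ with $p<\infty$, the limit is the solution of Theorem \ref{T1}, by continuous dependence. Estimate \eqref{loc} passes to the limit. It reduces the continuity statement to data with a fixed finite support, where Theorem \ref{T1} applies.

\emph{The initial condition.} Assume $\eps<1$. Truncate $\alpha$ to $|j-k|\le N=T^{2/\theta}$. By \eqref{loc} this changes $B_k$ by $O(T^{-3/2})$. The truncated datum has $l^p$ norm $O(N^{1/p})$. Fix $p$ so large that $N^{C_0/p}\le T^\eps$. For large $T$, Lemma \ref{L2} then gives the bound $CT^{-1+\eps}$. For bounded $T$, use \eqref{loc} with $N=1$ and the conservation of mass.
\end{proof}

\subsection{Proof of Lemmas \ref{L4}, \ref{L5} and \ref{L6}}

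\subsubsection{Proof of Lemma \ref{L4}}

For $\lambda\in\mathbb C$ put $\zeta=(x+\lambda)/2t$, and let $\Pi=|q|^2-2[|q|^2]_0$. Equation \eqref{q} is the compatibility condition $U_t-V_x+[U,V]=0$ of
\begin{equation}\label{Lax}
\partial_x\Psi=U\Psi,\quad\partial_t\Psi=V\Psi,\qquad U=\tfrac i2\zeta\sigma_3+Q,\quad V=-\zeta U+i\sigma_3Q_x+i\Pi\sigma_3 .
\end{equation}
These derivatives are taken at fixed $\lambda$. Both matrices are traceless, and they are skew-Hermitian for real $\lambda$. With principal logarithms, define
\begin{gather*}
\Theta_k=t\zeta^2+4\sum_{j\le k}\nu_j\log(\zeta-j)+4\sum_{j>k}\nu_j\log(j-\zeta),\\
\gamma_k=k\lambda+4\sum_{j\ne k}\nu_j\log|k-j|,\qquad\vartheta_k=\gamma_k-\gamma_{k-1}.
\end{gather*}

\paragraph{Solutions of the Lax pair.}
We claim that \eqref{Lax} has solutions $\Psi_k$, $k\in\Z$, entire in $\lambda$, of determinant one and unitary for real $\lambda$, with the following properties. Write $\Phi_k=\Psi_ke^{\frac i2\gamma_k\sigma_3}$.
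\begin{itemize}
\item[(a)] On $\Re\zeta=k+\frac12$, $\Im\lambda\ge0$, the matrix $\Phi_ke^{-\frac i2\Theta_k\sigma_3}$ is $O_a(1)$. It tends to $\Id$ as $\Im\lambda\to\infty$, uniformly in $k$ and $x$.
\item[(b)] $\Phi_k$ is invariant under $(x,\lambda)\mapsto(x+2\pi,\lambda-2\pi)$.
\item[(c)] With $\tau_k=e^{-2\pi\nu_k}$, and with $\beta_k$ depending only on $a_k$,
\[
\Psi_{k-1}=\Psi_kJ_k,\qquad J_k=\begin{pmatrix}\tau_k&\beta_k\\-\bar\beta_k&\tau_k\end{pmatrix}e^{\frac i2\vartheta_k\sigma_3},\qquad\tau_k^2+|\beta_k|^2=1 .
\]
\end{itemize}

Let $d=\operatorname{dist}(\zeta,\Z)\ge t^{-1/2}$. Write $\partial_x=\partial_x^\circ+\frac1{2t}\partial_\zeta$, where $\partial_x^\circ$ acts with $\zeta$ frozen; means are also taken with $\zeta$ frozen. Put $\mathcal D=\partial_t+2\zeta\partial_x$, so that $\mathcal D\zeta=0$. Let $G_1$ be the off-diagonal matrix with
\[
(G_1)_{12}=\sum_j\frac{q_je^{ijx}}{i(j-\zeta)},\qquad(G_1)_{21}=\sum_j\frac{\bar q_je^{-ijx}}{i(j-\zeta)} .
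\]
Let $G_2$ be the diagonal matrix of mean zero with $\partial_x^\circ G_2=QG_1-[QG_1]_0$, and let $Q_1=\zeta Q+i\sigma_3Q_x$. Comparing Fourier coefficients and using \eqref{smooth},
\begin{align*}
\partial_x^\circ G_1&=i\zeta\sigma_3G_1+Q,&[QG_1]_0&=\frac it\sum_j\frac{|c_j|^2}{\zeta-j}\,\sigma_3,\\
\mathcal DG_1&=i\zeta^2\sigma_3G_1+Q_1+O_a(t^{-3/2}d^{-1}),&\mathcal DG_2&=Q_1G_1+i\Pi\sigma_3+O_a(t^{-2}d^{-1}).
\end{align*}
Set $G=(\Id+G_1)e^{G_2}=\Id+O_a(t^{-1/2}d^{-1})$ and $P_k=Ge^{\frac i2\Theta_k\sigma_3}$. Then $(\partial_x-U)P_k=\cE_1e^{\frac i2\Theta_k\sigma_3}$ and $(\mathcal D-V-2\zeta U)P_k=\cE_2e^{\frac i2\Theta_k\sigma_3}$, where
\begin{align*}
\cE_1&=\frac{\partial_\zeta G}{2t}+G_1QG_1e^{G_2}+\frac it\sum_j\frac{\nu_j-|c_j|^2}{\zeta-j}\,G\sigma_3=O_a(t^{-3/2}d^{-2}),\\
\cE_2&=(G_1Q_1G_1+2i\Pi G_1\sigma_3)e^{G_2}+O_a(t^{-3/2}d^{-1})=O_a\big(t^{-3/2}(d^{-1}+d^{-2})\big).
\end{align*}
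In the first line we used \eqref{smooth} and the conservation of mass. In the second we used $|\zeta-l|/|\zeta-j|\le1+|j-l|/d$.

Along a path in the $(t,x)$ plane, a solution $\Phi$ of \eqref{Lax} satisfies
\begin{equation}\label{var}
(P_k^{-1}\Phi)'=-e^{-\frac i2\Theta_k\sigma_3}G^{-1}\cE\,e^{\frac i2\Theta_k\sigma_3}\,P_k^{-1}\Phi,
\end{equation}
where $\cE$ is the corresponding combination of $\cE_1$ and $\cE_2$. On the ray $\Re\zeta=k+\frac12$, parametrised by $t$, we have
\[
\cE=\cE_2-2i\Im\zeta\,\cE_1=O_a(t^{-3/2}d^{-1}),\qquad d\sim1+|\Im\lambda|/t,\qquad\Im\Theta_k=(k+\tfrac12)\Im\lambda+O_a(1).
\]
So $\Im\Theta_k$ has bounded oscillation on the ray, and \eqref{var} can be integrated from $t=\infty$. This gives a unique solution $\Phi_k$ with $P_k^{-1}\Phi_k\to\Id$ along the ray. When $t+|\Im\lambda|$ is large it satisfies there
\[
\Phi_ke^{-\frac i2\Theta_k\sigma_3}=\Id+O_a\big((t+|\Im\lambda|)^{-1/2}\big).
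\]
On the remaining bounded part of the ray we use that the Hermitian part of $V+2\Re\zeta\,U$ is $-i\Im\zeta\,Q$. This proves (a), and (b) follows from uniqueness.

By the bound on $\cE_1$, the same normalisation holds on the ray $x=(2k+1)t$, locally uniformly in $\lambda$. That ray does not depend on $\lambda$, so $\Phi_k$ is entire. The normalisation also gives the determinant and the unitarity.

It suffices to prove (c) for real $\lambda$. Put $\zeta=k+y/\sqrt t$ and $\psi=kx-k^2t-2\nu_k\log t$. Integrate \eqref{var} in $x$, starting from $\zeta=k+\frac12$. For $1\ll y\le\sqrt t/2$ this gives $\Phi_k=(\Id+O_a(1/y))e^{\frac i2\Theta_k\sigma_3}$, and similarly for $\Phi_{k-1}$ when $y<0$. For fixed $y\neq0$ and $t\to\infty$, the phase in both cases is $\psi+y^2+4\nu_k\log|y|+\gamma_k+o(1)$.

The function $\sqrt t\,qe^{-i\psi}$ is bounded and converges weakly in $y$ to $a_k$. Hence $e^{-\frac i2\psi\sigma_3}\Phi_ke^{-\frac i2\gamma_k\sigma_3}$ and $e^{-\frac i2\psi\sigma_3}\Phi_{k-1}e^{-\frac i2\gamma_k\sigma_3}$ converge, respectively, to the solutions $F_+$ and $F_-$ of
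\[
F'=\begin{pmatrix}iy&2a_k\\-2\bar a_k&-iy\end{pmatrix}F,\qquad F_\pm=(\Id+o(1))\,e^{\frac i2(y^2+4\nu_k\log|y|)\sigma_3}\quad(y\to\pm\infty).
\]
Since $\Psi_k^{-1}\Psi_{k-1}$ is independent of $(t,x)$, it equals $F_+^{-1}F_-\,e^{\frac i2\vartheta_k\sigma_3}$. The matrix $F_+^{-1}F_-\in SU(2)$ depends only on $a_k$.

Its diagonal is given by the Landau--Zener formula. Indeed, $(F_+)_{11}$ is a multiple of the parabolic cylinder function $D_{2i\nu_k}(w)$, $w=\sqrt2e^{-i\pi/4}y$. This function is $w^{2i\nu_k}e^{-w^2/4}+O(1/|w|)$ on both rays $\arg w=-\pi/4$ and $\arg w=3\pi/4$ \cite[\S\S16.5--16.52]{WW}. So $(F_-^{-1}F_+)_{11}=e^{-2\pi\nu_k}$, which proves (c). This number is also the one that gives the angle of a self-similar filament in \cite{GRV}.

\paragraph{The variable $z$.}
The sums $\sum_j\nu_j/(k-j)$ are not bounded in terms of $\rho$. We absorb them in a change of spectral variable. For $h\ge1$ and $\Im z\ge-h/2$ let
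\[
\cL(w)=2\log(w+ih)-\log(w+2ih),\qquad\Gamma(z)=4\sum_j\nu_j\cL(z-j).
\]
With absolute constants, $|\Im\Gamma'|\lesssim\rho^2$ and $|\Gamma''|\lesssim\rho^2/(h+\Im z)$. Fix $h$ so large that $|\Im\Gamma'|\le hT_0$ and $|\Gamma''|\le T_0$. For $\Im\lambda\ge0$, the contraction principle defines $z$, and then $g$, by
\[
x+\lambda=2tz-\Gamma'(z),\qquad g=z(x+\lambda)-tz^2+\Gamma(z).
\]
Both are holomorphic in $\lambda$, and $\partial_xg=z$. We have $z_\lambda=(2t-\Gamma'')^{-1}$ and $\Im\lambda=2t\Im z+O(1)$. The map $\zeta\mapsto z$ is bi-Lipschitz, and $\zeta=z-\Gamma'(z)/2t$ has the properties stated in the lemma. Substitution gives
\begin{equation}\label{g}
g-\gamma_k-4\pi i\sum_{j>k}\nu_j=kx-k^2t+t(z-k)^2+4\sum_j\nu_j\mathcal R_{k-j}(z-k).
\end{equation}
Here $\mathcal R_n(w)=\cL(w+n)-w\cL'(w+n)-\log(n+i0)$, with the last term omitted if $n=0$. For bounded $w$ we have $|\mathcal R_n|+|\mathcal R_n'|\le C\jb n^{-2}$.

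Suppose that $a$ is supported in $[\xi-L,\xi+L]$, with $L\ge1$. From $g=t\zeta^2-t(\zeta-z)^2+\Gamma(z)$ and $\cL(w)=\log w+O(|w|^{-2})$ we get
\begin{equation}\label{far}
|z-\zeta|\le\frac{CL}{|\zeta-\xi|},\qquad\Big|g-\Theta_k-4\pi i\sum_{j>k}\nu_j\Big|\le\frac{CL^2}{|\zeta-\xi|^2}\qquad\text{for }|\zeta-\xi|\ge CL,\ \Im\zeta>0.
\end{equation}

\paragraph{Definition of $Y$.}
Let $\Im\lambda\ge h_1$, with $h_1$ a large constant. Define $\fm_k^\pm$ by
\[
\fm^+_{k-1}=e^{i\vartheta_k}\frac{\bar\beta_k+\tau_k\fm_k^+}{\tau_k-\beta_k\fm_k^+},\qquad\fm_k^-=\frac{\beta_k+\tau_ke^{i\vartheta_k}\fm^-_{k-1}}{\tau_k-\bar\beta_ke^{i\vartheta_k}\fm^-_{k-1}},\qquad\fm_k^\pm=0\ \text{ for }\pm k\gg1 .
\]
We have $|e^{i\vartheta_k}|=e^{-\Im\lambda}$ and $\tau_k\ge e^{-2\pi\rho^2}$. So these recursions preserve discs $|\fm^+|\le Ce^{-\Im\lambda}$ and $|\fm^-|\le C$, and are $\frac12$-Lipschitz on them. Put
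\[
\cM_k=\begin{pmatrix}1&\fm_k^-/(1-\fm_k^+\fm_k^-)\\\fm_k^+&1/(1-\fm_k^+\fm_k^-)\end{pmatrix},\qquad\fe_k=-\log\Big(1-\frac{\beta_k\fm_k^+}{\tau_k}\Big)=O(e^{-\Im\lambda}).
\]
The recursions say that $J_k\cM_{k-1}=\cM_k\exp\big((\frac i2\vartheta_k+2\pi\nu_k+\fe_k)\sigma_3\big)$.

Let $\chi$ be the entire function with $\chi(-\infty)=0$ and $\chi(+\infty)=1$ whose derivative is a multiple of $w^{-4}\sin^4(T_0w/4)$. Then
\[
|\chi'(w)|+|\chi(w)-1_{\Re w>0}|\le Ce^{T_0|\Im w|}\jb{\Re w}^{-3},\qquad\text{while}\qquad e^{T_0|\Im z|}\le Ce^{\Im\lambda/2}.
\]
We define
\begin{equation}\label{Y}
Y=\Psi_k\cM_ke^{\omega_k\sigma_3},\qquad\omega_k=-\frac i2\Big(g-\gamma_k-4\pi i\sum_{j>k}\nu_j\Big)+\sum_j\fe_j\big(\chi(j-z)-1_{j>k}\big).
\end{equation}
By (c), $Y$ does not depend on $k$. It has determinant one, and it equals $\Id$ if $a=0$. By (b), it is $2\pi$-periodic in $x$ at fixed $z$. Differentiating at fixed $z$ gives \eqref{Yx}, with
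\begin{equation}\label{calB}
\mathcal B=z_\lambda\Big(K+\sum_j\fe_j\chi'(j-z)\,\sigma_3\Big).
\end{equation}
The sum is exponentially small in $\eta$. So the bound on $\mathcal B$ will follow from the bound on $Y$.

\paragraph{A bound depending on $a$.}
Fix $a$ and $t$. On the line $\Re\zeta=k+\frac12$ we have $\Im(\Theta_k-\gamma_k)=\frac12\Im\lambda+O_a(1)$. Hence $e^{\frac i2(\Theta_k-\gamma_k)\sigma_3}\cM_ke^{-\frac i2(\Theta_k-\gamma_k)\sigma_3}=\Id+O_a(e^{-\Im\lambda/2})$. By (a) and \eqref{far}, $Y$ is bounded on these lines and tends to $\Id$ as $\Im\lambda\to\infty$, uniformly in $k$ and $x$.

Any other point is reached by changing $x$ by at most $t$, at fixed $\lambda$. The equation in $x$ then gives $|Y|\le C(a,t)e^{\Im\lambda}$. Apply the Phragm\'en--Lindel\"of theorem in the half-strips between consecutive lines. It shows that $Y$ is bounded in $\Im\lambda\ge h_1$, and tends uniformly to $\Id$ as $\Im\lambda\to\infty$.

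\paragraph{The uniform bound.}
Fix $(t,x)$. Let $k(\lambda)$ be the integer part of $\Re z$ evaluated at the point $\Re\lambda$, and put
\[
F(\lambda)=\log|\Psi_{k(\lambda)}(\lambda)|,\qquad F_*=\sup_{0\le\Im\lambda\le h_1}F .
\]
We have $F_*<\infty$, by (a), the bound $|z-\zeta|\le C_a$ and the equation in $x$.

For $0\le\Im\lambda\le2h_1$ and $k=k(\lambda)$, both $z-k$ and $t\Im z$ are $O(1)$. So the imaginary part of \eqref{g} is $O(1)$. By \eqref{Y}, it follows that $|\log|Y|-F|\le C$ for $h_1\le\Im\lambda\le2h_1$. The maximum principle gives $\log|Y|\le F_*+C$ for all $\Im\lambda\ge h_1$. Therefore $F\le F_*+C$ for $0\le\Im\lambda\le2h_1$.

Now let $0\le\Im\lambda_0\le h_1$, and consider the upper half-disc of radius $2h_1$ centred at $\Re\lambda_0$. In it $|k(\lambda)-k(\lambda_0)|\le C$ and $|J_k|\le C$. So the subharmonic function $\log|\Psi_{k(\lambda_0)}|$ is at most $F_*+C$ there. It \emph{vanishes} on the diameter, by unitarity. The harmonic measure of the arc at $\lambda_0$ is at most $\frac4\pi\arctan\frac12<\frac23$. Hence $F_*\le\frac23(F_*+C)$, that is, $F_*\le C$. Using also $\Psi_k(\bar\lambda)^*=\Psi_k(\lambda)^{-1}$, we conclude that
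\begin{equation}\label{bdd}
|Y|\le C\quad(\Im\lambda\ge h_1),\qquad|\Psi_{k(\lambda)}(\lambda)|\le C\quad(|\Im\lambda|\le h_1).
\end{equation}
This proves Lemma \ref{L4}.\qed

\subsubsection{Proof of Lemma \ref{L5}}
We may assume that $N$ is large and that $|z-\xi|N^{-1/4}$ is small. Put $\mu=-4\sum_{|j-\xi|>N}(\tilde\nu_j-\nu_j)/(\xi-j)$. We compare the objects of $(a,t,x)$ at $\lambda$ with those of $(\tilde a,\tilde t,\tilde x)$ at $\lambda+\mu$.

For $|z-\xi|,|k-\xi|\le N/2$, expansion of the terms with $|j-\xi|>N$ gives
\[
\tilde\Gamma'(z)-\Gamma'(z)+\mu=O(\jb{z-\xi}/N),\qquad\tilde\vartheta_k-\vartheta_k=O(\jb{k-\xi}/N).
\]
The first estimate and the choice of $\tilde x$ imply $t|\tilde z-z|\le C\jb{z-\xi}/N$. The second implies $|\tilde J_k-J_k|\le C\jb{k-\xi}/N$ for $|\Im\lambda|\le h_1$. This last bound is trivial for the other values of $k$. Since the recursions are contractions,
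\[
|\tilde\fm_k^\pm-\fm_k^\pm|+|\tilde\fe_k-\fe_k|\le C\jb{k-\xi}/N\qquad(\Im\lambda=h_1,\ k\in\Z).
\]
Moreover $k\tilde x-k^2\tilde t-(kx-k^2t)=(\tilde t-t)(\xi^2-(k-\xi)^2)$. So for $\Im\lambda=h_1$ and $k=k(\lambda)$ with $|k-\xi|\le\sqrt N$, formulas \eqref{g} and \eqref{Y} give
\[
\tilde\omega_k-\omega_k=-\tfrac i2\xi^2(\tilde t-t)+O(\jb{k-\xi}^2/N).
\]

Define a piecewise holomorphic matrix by
\[
E=\tilde YDY^{-1}\quad(\Im\lambda>h_1),\qquad E=\tilde\Psi_{k(\lambda)}\Psi_{k(\lambda)}^{-1}\quad(|\Im\lambda|<h_1),
\]
and by $E(\lambda)=(E(\bar\lambda)^*)^{-1}$ for $\Im\lambda<-h_1$. We regard it as a function of $\zeta$. Consider the disc of radius $N^{1/4}$ around the real point $\zeta_0$ at which $\Re z=\xi$. There $|E|\le C$ by \eqref{bdd}. The jumps of $E$ lie on two horizontal lines and on $O(N^{1/4})$ short vertical segments, of total length $O(N^{1/4})$. By the estimates above, they have size $O(N^{-1/2})$.

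Apply Cauchy's formula in the disc. At distance at least $1$ from the strip $|\Im\lambda|\le h_1$, the jumps contribute $O(N^{-1/4})$. The integral over the circle has derivative $O(N^{-1/4})$ in the disc of half the radius. At such points, therefore,
\[
E(\zeta)=E_1+O(|\zeta-\zeta_0|N^{-1/4})
\]
for a constant matrix $E_1$. Using a pair of conjugate points at bounded distance from $\zeta_0$, we get $E_1^*E_1=\Id+O(N^{-1/4})$. So $E_1$ may be replaced by a unitary matrix $E_0$. Finally, Cauchy's estimate allows us to replace $\tilde z$ by $z$ in $\tilde Y$.\qed

\subsubsection{Proof of Lemma \ref{L6}}

We show that $W_j$ is small for most times. Its mean in $x$ is controlled by the conservation laws, and the rest by oscillation in time.

\paragraph{A sum rule.}
We claim that if $a$ is supported in $[\xi-L,\xi+L]$, $L\ge1$, then
\begin{equation}\label{sum}
\big|[W_j]_0(\xi+i\eta)\big|\le C(L/\eta)^{3/2}.
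\end{equation}
We may assume that $\eta/L$ is large. In the region $|\zeta-\xi|\ge CL$, extend $Y$ to the strip $|\Im\lambda|<h_1$ by $\Phi_ke^{-\frac i2\Theta_k\sigma_3}$, $k=k(\lambda)$, and below the strip by reflection as before. There are no vertical jumps, because $\Phi_{k-1}=\Phi_k$ and $\Theta_{k-1}=\Theta_k$ when $a_k=0$. The extension is $O(1)$ by \eqref{g}, \eqref{far} and \eqref{bdd}.

Outside the support of $a$, $\fe_j$ vanishes and $\cM_k-\Id$ decays geometrically. So, by \eqref{far} and \eqref{Y}, the horizontal jumps are $O(L^2/|\zeta-\xi|^2)$. Cauchy's formula in the exterior region now gives
\[
Y=\Id+\int\frac{d\mathsf m(w)}{w-\zeta},\qquad\int d|\mathsf m|\le CL,\qquad\int|w-\xi|^{1/2}\,d|\mathsf m|\le CL^{3/2},
\]
where the matrix measure $\mathsf m$ is carried by the circle and the horizontal half-lines. Hence, in the cone $|z-\xi|\le2\eta$,
\[
Y=\Id+\frac{Y^1(t,x)}{z-\xi}+O\big((L/\eta)^{3/2}\big),\qquad|Y^1|\le CL,\qquad\operatorname{tr}Y^1=0 .
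\]
It remains to show that $[Y^1_{11}]_0=0$. For this we fix $t$ and let $z=\xi+i\eta\to\infty$. By \eqref{Yx} and \eqref{calB}, the quotient $\fm=Y_{21}/Y_{11}=O_a(1/\eta)$ satisfies
\[
\partial_x\fm+i\zeta\fm=-\bar q-q\fm^2-z_\lambda\partial_z\fm=-\bar q+O_a(\eta^{-2}).
\]
So $\fm=(G_1)_{21}+O_a(\eta^{-3})$. Divide the $(1,1)$ entry of \eqref{Yx} by $Y_{11}$ and take the mean:
\[
z_\lambda[\partial_z\log Y_{11}]_0=\frac i2(\zeta-z)+[q\fm]_0+O_a(\eta^{-3})=\frac it\sum_k\frac{|c_k|^2-\nu_k}{\zeta-k}+O_a(\eta^{-3}).
\]
By the conservation of mass and momentum, the right side is $O_a(\eta^{-3})$. Thus $[Y^1_{11}]_0=0$, and \eqref{sum} follows.

\paragraph{The mean part.}
We return to a general $a$. Let $y$ be large, $L=y^{14}$ and $H=y^{16}$. Let $I$ be an interval of length $L$ and centre $\xi_I$, and let $W_j^I$ be associated with $a1_I$. Lemma \ref{L5} compares $a1_I$ with $a$ inside $I$, and with $0$ outside. It gives
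\[
|W_j^I(\xi+iy)-1_I(\xi)W_j(\xi+iy)|\le Cy\operatorname{dist}(\xi,\partial I)^{-1/4}.
\]
A bounded subharmonic function lies below its Poisson integral. So, by \eqref{sum} at $\xi_I+i(y+H)$,
\[
-CH\Big(\frac LH\Big)^{3/2}\le\int_{\mathbb R}\frac{[W_j^I]_0(\xi+iy)\,d\xi}{1+(\xi-\xi_I)^2/H^2}\le\int_I[W_j]_0(\xi+iy)\,d\xi+\frac{CL^3}{H^2}+CyH^{3/4}.
\]
Hence the average of $[W_j]_0(\xi+iy)$ over $I$ is at least $-C/y$, for $j=1,2$. But $[W_1+W_2]_0\le C/y$ by \eqref{W12} and \eqref{mass}. Both averages are therefore $O(1/y)$, for every $t$.

\paragraph{The oscillating part.}
Write $(W_j-[W_j]_0)(t,x,\xi+iy)=f_\xi(t,x-2\xi t)$. The functions $f_\xi$ are bounded and have mean zero. Lemma \ref{L5} with $\tilde a=a$ gives $|f_\xi(t,\cdot)-f_\xi(t',\cdot)|\le Cy|t-t'|^{1/4}$. Consider
\[
\int_T^{T+1}\big[f_\xi(t,\cdot)\,f_{\xi'}(t,\cdot+2(\xi-\xi')t)\big]_0\,dt .
\]
Divide $[T,T+1]$ into intervals of length $\pi/|\xi-\xi'|$ and one shorter interval. If we freeze the first argument of $f_\xi$ and $f_{\xi'}$, the integral over each full interval is zero. So the expression is $O(y|\xi-\xi'|^{-1/4})$. Its average over $\xi,\xi'\in I$ is $O(yL^{-1/4})=O(y^{-2})$. Together with the mean part, this gives
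\begin{equation}\label{avg}
\Big\|\frac1L\int_IW_j(\xi+iy)\,d\xi\Big\|_{L^2((T,T+1)\times(0,2\pi))}\le\frac Cy .
\end{equation}

\paragraph{Conclusion.}
We may assume that $\eta$ is large, and write $\eta=y^{15}$. The Poisson kernel at height $\eta-y$ is within $O(L/\eta)=O(1/y)$, in $L^1$, of a convex combination of functions $L^{-1}1_I$. By subharmonicity and \eqref{avg}, the positive part of $W_j(z)$ is $O(\eta^{-1/15})$ in $L^2_{t,x}$. Since $W_1+W_2\ge0$, so is $W_j(z)$ itself.

By \eqref{Wx}, $\partial_xW_j$ is bounded on one side. Hence $\sup_x|W_j|^3\le C[W_j^2]_0$, and
\[
\int_T^{T+1}\sup_x|W_j(z)|^3\,dt\le C\eta^{-2/15}.
\]
Finally, the squared Hilbert--Schmidt norm of $Y$ is $e^{2W_1}+e^{2W_2}\ge2$. Parseval's identity on the circle of radius $\eta/2$ around $z$ shows that $\eta^2|\partial_zY(z)|^2/4$ is at most the average of $e^{2W_1}+e^{2W_2}-2\le C(|W_1|+|W_2|)$ over that circle. Take the supremum in $x$, cube, and integrate in $t$.\qed

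\section{Proof of Proposition \ref{P}}\label{S3}

Here $a_k=a$ and $\nu_k=\nu$ for all $k$. The extension of Theorem \ref{T2} commutes with shifts of the index, so all its components are equal to one function $c(t)$. Let $c^N$ be the solution with datum $a^N=a1_{[-N,N]}$.

\paragraph{The modulus.}
Let $v=\sum_kc_k^Ne^{ikx-ik^2t}$. The energy $[|v_x|^2]_0-t^{-1}[|v|^4]_0$ has derivative $t^{-2}[|v|^4]_0\ge0$, and it tends to $\sum_{|k|\le N}k^2\nu$ as $t\to\infty$. The mass is $(2N+1)\nu$. So the Gagliardo--Nirenberg inequality gives $\sum_kk^2|c_k^N|^2\le CN^3$.

Fix $T$ and an integer $n\ge1$. By \eqref{loc}, $\|c_k^N-1_{|k|\le N}\,c\|_{L^2(T,T+1)}\le C_T\jb{|k|-N}^{-\theta}$. Hence $(2N+1)^{-1}\sum_{|k|\le nN}|c_k^N|^2$ tends to $|c|^2$ in $L^1(T,T+1)$ as $N\to\infty$. By the mass and energy bounds, the same quantity equals $\nu+O(n^{-2})$. Thus $|c|^2=\nu$ almost everywhere, and $B_k[\alpha]=e^{i\varphi}B^*$ with $\varphi$ real.

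\paragraph{The quintic term.}
For a finitely supported sequence $z$ write $\cN_k(z)=\sum_{m\ne0}e^{imt}\cN_{k,m}(z)$, and put $P_k=\sum_{m\ne0}\frac2me^{imt}\cN_{k,m}$. The symmetries $\partial_{\bar z_k}\cN_{0,m}=\partial_{\bar z_0}\cN_{k,m}$ and $\partial_{z_k}\cN_{0,-m}=\partial_{\bar z_0}\overline{\cN_{k,m}}$ show that the time average of $d\cN_0(z)[P]$ is $\partial_{\bar z_0}Z$, where
\[
Z=\sum_{k}\sum_{m\ne0}\frac2m|\cN_{k,m}|^2=\sum\frac{z_{k_1}z_{k_2}z_{k_3}\bar z_{l_1}\bar z_{l_2}\bar z_{l_3}}{(k_1-l_3)(k_2-l_3)} .
\]
The last sum is over $\sum k_i=\sum l_i$, $\sum k_i^2=\sum l_i^2$ and $l_3\ne k_1,k_2$. Up to a constant, $Z$ is the sextic term of the Birkhoff normal form, computed in \cite{BFG}. Here is a short derivation.

The polynomials $\prod(k_i-X)$ and $\prod(l_i-X)$ differ by a constant $\Delta$. If $\Delta\ne0$, the weight equals $(k_3-l_3)/\Delta$, which vanishes on symmetrisation. If $\Delta=0$, then $l_3=k_3$ and $\{l_1,l_2\}=\{k_1,k_2\}$. The terms with $k_1\ne k_2$ cancel under cyclic permutations. What remains is
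\[
Z=\sum_{j\ne k}\frac{|z_j|^4|z_k|^2}{(j-k)^2},\qquad\text{so that}\qquad\Xi:=\partial_{\bar z_0}Z(a^N)=\pi^2\nu^2a+O(1/N).
\]

\paragraph{The phase.}
Let $T$ be large. By \eqref{loc} we can take for $N$ a fixed power of $T$, at least $T^{40}$, such that $\|c_0^N-c\|_{L^4(T,3T)}\le T^{-10}$. Then we fix $p$ so large that all the powers of $\|a^N\|_{l^p}$ that occur below are $O(T^\eps)$. The sequence $w=t^{2i\nu}c^N$ satisfies
\[
\partial_tw=\frac{2i}t\big(\cN(w)-(|w|^2-\nu)w\big),
\]
and $(|w|^2-\nu)w$ vanishes at $w=a^N$. Let $I=[t_1,t_1+2\pi]\subset[T,3T]$. Lemma \ref{L2} gives $w-a^N=O(T^{-1+\eps})$ in $\cX(I)$. Lemma \ref{L1} then gives
\[
w=a^N+w^1+t_1^{-1}P(a^N)+O(T^{-2+\eps})\quad\text{in }\cX(I),
\]
where $w^1=O(T^{-1+\eps})$ is constant on $I$.

Put $f=w_0-a+2i\int_t^\infty\cN_0(a^N)\,\frac{d\tau}\tau$. Then
\[
\partial_tf=\frac{2i}t\big(\cN_0(w)-\cN_0(a^N)\big)-\frac{2i}t(|w_0|^2-\nu)w_0 .
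\]
Since $|c|^2=\nu$, the last term is $O(T^{-9})$ in $L^1(T,3T)$. By Lemma \ref{L1}, the integral of the first term over any subinterval of $I$ is $O(T^{-2+\eps})$. Its integral over all of $I$ is $4\pi i\,\Xi/t_1^2+O(T^{-3+\eps})$, because $d\cN_0(a^N)[w^1]$ has time average zero. Summing over consecutive intervals, we see that $f+2i\Xi/t$ has oscillation $O(T^{-2+\eps})$ on $[T,3T]$.

In these variables the explicit solution is $ae^{i\psi}$, with $\psi=-2\nu\sum_{m\neq0}r_m\int_t^\infty e^{im\tau}\frac{d\tau}\tau$. The coefficients $\cN_{0,m}(a^N)$ are bounded by $|a|\nu r_m$, and they equal $a\nu r_m$ for $|m|\le N$. Also $\psi=O(1/T)$ in $L^4$ of unit intervals. Hence $f=t^{2i\nu}c-ae^{i\psi}+O(T^{-2})$ in $L^2$ of each unit interval in $[T,3T]$. So the function
\[
F=t^{2i\nu}c-ae^{i\psi}+2i\pi^2\nu^2a/t
\]
satisfies $\|F(\cdot+T)-F\|_{L^2(T,T+1)}=O(T^{-2+\eps})$. By Theorem \ref{T2}, $\|F\|_{L^2(T,T+1)}\to0$. Summing along $T,2T,4T,\dots$ gives $\|F\|_{L^2(T,T+1)}=O(T^{-2+\eps})$. To return to $B$ we take complex conjugates and note that $2\pi^2\nu^2=|\alpha|^4/128$.\qed

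\begin{thebibliography}{99}
\bibitem{BLTV} V. Banica, R. Luc\`a, N. Tzvetkov, L. Vega, Blow-up for the 1D cubic NLS, arXiv:2304.11050.
\bibitem{BaV} V. Banica, L. Vega, Evolution of polygonal lines by the binormal flow, \emph{Ann. PDE} 6 (2020).
\bibitem{BaV2} V. Banica, L. Vega, Turbulent solutions of the binormal flow and the 1D cubic Schr\"odinger equation, arXiv:2412.14013.
\bibitem{BFG} J. Bernier, E. Faou, B. Gr\'ebert, Rational normal forms and stability of small solutions to nonlinear Schr\"odinger equations, arXiv:1812.11414.
\bibitem{BrV} M. Bravin, L. Vega, On the one dimensional cubic NLS in a critical space, arXiv:2107.01934.
\bibitem{DMV} E. Danesi, P. Merino, L. Vega, The binormal flow: a toy model for turbulence, arXiv:2610.13457.
\bibitem{DVZ} P. Deift, S. Venakides, X. Zhou, New results in small dispersion KdV by an extension of the steepest descent method for Riemann--Hilbert problems, \emph{Int. Math. Res. Not.} (1997).
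\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} 137 (1993).
\bibitem{dHV} F. de la Hoz, L. Vega, Vortex filament equation for a regular polygon, \emph{Nonlinearity} 27 (2014).
\bibitem{De} A. Deya, Cubic NLS on the circle with white-noise initial data: a strong solution, arXiv:2612.12903.
\bibitem{Don} S. K. Donaldson, Boundary value problems for Yang--Mills fields, \emph{J. Geom. Phys.} 8 (1992).
\bibitem{GH} A. Gr\"unrock, S. Herr, Low regularity local well-posedness of the derivative nonlinear Schr\"odinger equation with periodic initial data, \emph{SIAM J. Math. Anal.} 39 (2008).
\bibitem{GRV} S. Guti\'errez, J. Rivas, L. Vega, Formation of singularities and self-similar vortex motion under the localized induction approximation, \emph{Comm. Partial Differential Equations} 28 (2003).
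\bibitem{HKV} B. Harrop-Griffiths, R. Killip, M. Vi\c san, Sharp well-posedness for the cubic NLS and mKdV in $H^s(\mathbb R)$, arXiv:2003.05011.
\bibitem{Has} H. Hasimoto, A soliton on a vortex filament, \emph{J. Fluid Mech.} 51 (1972).
\bibitem{KT} T. Kappeler, P. Topalov, Global wellposedness of KdV in $H^{-1}(\mathbb T,\mathbb R)$, \emph{Duke Math. J.} 135 (2006).
\bibitem{KVZ} R. Killip, M. Vi\c san, X. Zhang, Low regularity conservation laws for integrable PDE, \emph{Geom. Funct. Anal.} 28 (2018); arXiv:1708.05362.
\bibitem{Kita} N. Kita, Mode generating property of solutions to the nonlinear Schr\"odinger equations in one space dimension, \emph{GAKUTO Internat. Ser. Math. Sci. Appl.} 26 (2006).
\bibitem{OW} T. Oh, Y. Wang, Global well-posedness of the one-dimensional cubic nonlinear Schr\"odinger equation in almost critical spaces, \emph{J. Differential Equations} 269 (2020).
\bibitem{TT} T. Tao, C. Thiele, Nonlinear Fourier analysis, IAS/Park City lecture notes.
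\bibitem{WW} E. T. Whittaker, G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.
\bibitem{ZM} V. E. Zakharov, S. V. Manakov, Asymptotic behavior of non-linear wave systems integrated by the inverse scattering method, \emph{Sov. Phys. JETP} 44 (1976).
\bibitem{ZS} V. E. Zakharov, A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, \emph{Sov. Phys. JETP} 34 (1972).
\end{thebibliography}
\end{document}
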